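# The convex Dirichlet and Plateau problems for arbitrary concave curvature functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any smooth, symmetric, concave, elliptic function on the positive cone. We prove that in a Hadamard manifold the boundary of a locally strictly convex hypersurface with $f(\kappa)\ge\psi$ also bounds a locally strictly convex hypersurface with $f(\kappa)=\psi$, smooth up to the boundary. We assume only that $\psi<\sup f$ and that the corresponding superlevel sets of $f$ are closed. This removes the scalar condition from Smith's existence theorem, answering his question, and also removes homogeneity of $f$, genericity of the boundary and strictness of the barrier. We prove the corresponding theorem for graphs between two barriers, with no sign condition on the ambient curvature.

## 1. Introduction

Throughout, $n\ge2$ and $M$ is a Riemannian $(n+1)$-manifold. Unless stated otherwise, a *hypersurface* $\Sigma$ is a smooth immersion $i:S\to M$ of a compact connected $n$-manifold with nonempty boundary, together with a unit normal $\nu$. Its second fundamental form is $h(X,Y)=\langle\bar\nabla_X\nu,Y\rangle$. It is *locally strictly convex* (LSC) if its vector $\kappa$ of principal curvatures lies in $\Lambda=(0,\infty)^n$. Its *inner* side is the side opposite to $\nu$. We write $f(\Sigma)$ for $f(\kappa)$.

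For $\theta\in[(n-1)\pi/2,n\pi/2)$, the special Lagrangian curvature $R_\theta$ is the number $r>0$ with $\sum\arctan(\kappa_i/r)=\theta$.

### Previous results

Smith [S1, Theorem 1.1] solved the Dirichlet problem for constant $R_\theta$ in Hadamard manifolds, for graphs lying between a convex hypersurface of constant $R_\theta$ and a convex barrier $\hat\Sigma$. That theorem requires $\tan(\theta/n)R_\theta\le1$ and an additional convexity condition on the boundary. It asserts smoothness only in the interior. In [S2] he solved the Plateau problem for prescribed $R_\theta$ in complete manifolds of nonpositive curvature, with solutions that are Lipschitz up to the boundary.

In $\mathbb R^{n+1}$ the Plateau problem with a barrier was solved for Gauss curvature by Guan–Spruck [GS1] and Trudinger–Wang [TW]. This was extended to curvature functions of unbounded type in [GS2], and to curvature quotients by Sheng–Urbas–Wang [SUW]. Labourie [L] treated surfaces in negatively curved 3-manifolds.

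The most general result I know is due to Smith [S3]. There $M$ is Hadamard, and $f$ is symmetric, concave, elliptic, homogeneous of degree one, normalised by $f(1,\dots,1)=1$, and zero on $\partial\Lambda$. He obtains a smooth LSC solution of $f(\Sigma)=\psi>0$ spanning $\partial\hat\Sigma$ under three assumptions:

1. the LSC barrier is strict, that is, $f(\hat\Sigma)>\psi$;
2. $\partial\hat\Sigma$ has no self-tangencies;
3. either $\sec_M\le-1$ and $\psi<1$, or $\hat\Sigma$ lies in a ball of radius $R$ on which $\psi<\mu_\infty(f)/R$, where $\mu_\infty(f)=\liminf_{|\lambda|=1,\,\lambda\to\partial\Lambda}\sum f_i(\lambda)$.

He asks to what extent the scalar condition (3) is necessary.

### New results

We assume only that
$$f\in C^\infty(\Lambda)\ \text{ is symmetric and concave, and }\ f_i:=\partial f/\partial\lambda_i>0 .$$
Call $c\in\mathbb R$ *admissible* if $c<\sup f$ and $\{f\ge c\}$ is closed in $\mathbb R^n$. Call it *uniformly admissible* if moreover $\{f\ge c\}\subset[\varepsilon,\infty)^n$ for some $\varepsilon>0$. Both properties pass from $c$ to every number in $[c,\sup f)$. A function is admissible if all its values are. We use the following hypothesis on a region of $M$.

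**(C)** Either the region carries a smooth function with positive definite Hessian, or all values of $\psi$ on it are uniformly admissible.

This always holds in a Hadamard manifold.

**Theorem 1 (Plateau problem).** *Let $M$ be a Hadamard manifold, or more generally a complete manifold of nonpositive sectional curvature on which (C) holds. Let $\psi\in C^\infty(M)$ be admissible, and let $\hat\Sigma=(\hat\imath:S\to M)$ be an LSC hypersurface with $f(\hat\Sigma)\ge\psi$. Then there is an LSC hypersurface $\Sigma=(i:S\to M)$, smooth up to the boundary, with*
$$f(\Sigma)=\psi,\qquad i|_{\partial S}=\hat\imath|_{\partial S}.$$
*It lies inside $\hat\Sigma$ in the sense of Definition 6.1.*

**Theorem 2 (Dirichlet problem).** *Let $H$ be a hypersurface in any Riemannian manifold. Let $\hat v\ge0$ be a smooth function on $H$ vanishing on $\partial H$. Suppose the normal exponential map of $H$ is nonsingular on $W=\{(x,s):0\le s\le\hat v(x)\}$, and give $W$ the induced metric. Let $\psi\in C^\infty(W)$ be admissible and assume (C) on $W$. Suppose that*

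- *the graph $\hat\Sigma$ of $\hat v$ is LSC for the upward normal, and $f(\hat\Sigma)\ge\psi$;*
- *$f(H)\le\psi$ at every point where $H$ is LSC.*

*Then there is $v\in C^\infty(H)$, smooth up to the boundary, with $0\le v\le\hat v$, whose graph $\Sigma$ is LSC and satisfies $f(\Sigma)=\psi$.*

The theorems apply in particular to the following cases.

- **The functions of [S3].** Every $c>0$ is admissible, so assumptions (1), (2) and (3) can all be dropped.
- **$f=R_\theta$.** Every $c>0$ is admissible, and uniformly so if $\theta>(n-1)\pi/2$. For convex $H$ in a Hadamard manifold the normal exponential map is nonsingular on $W$. So for smooth data, [S1, Theorem 1.1] holds without the curvature threshold, the boundary convexity condition or the constancy assumptions, and with smoothness up to the boundary.
- **$f=\sum\arctan\lambda_i$.** This function is not homogeneous. We obtain solutions of $\sum\arctan\kappa_i=\theta(x)$ for any smooth phase $\theta:M\to[(n-1)\pi/2,n\pi/2)$ that admits a barrier.

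The last range is sharp. Let $\theta<(n-1)\pi/2$ and choose $\rho$ with $(n-1)\arctan(1/\rho)>\theta$. In $\mathbb R^{n+1}$ let $\hat\Sigma$ be an equatorial zone of a sphere of radius $\rho$, and let $H$ be the cylinder with the same boundary. At the maximum of $v$, any LSC graph between them has $n-1$ principal curvatures at least $1/\rho$. So Theorem 2 fails for this phase.

The papers [S1] and [S2] also allow nonsmooth barriers. Here all data are smooth.

The main new ingredient is Lemma 2.1(ii), which drives both the global and the boundary curvature estimate. Techniques taken from earlier work are credited where they are used.

## 2. Large eigenvalues contribute little

Put
$$T=\sum f_i,\qquad \sigma=\sum f_i\lambda_i,\qquad Q=\sum f_i\lambda_i^2 .$$

**Lemma 2.1.** *Let $I\subset(-\infty,\sup f)$ be a compact interval. The following hold uniformly on $f^{-1}(I)$.*

*(i) $T\ge c>0$ and $\sigma\le CT$.*

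*(ii) For every $\eta>0$ there is $R$ such that $\displaystyle\sum_{\lambda_i>R}f_i\lambda_i\le\eta T$.*

*Proof.* By concavity,
$$f(x)-f(\lambda)\le\sum f_i(\lambda)x_i-\sigma(\lambda)\qquad(x\in\Lambda).\tag{2.1}$$
Taking $x=(b,\dots,b)$ with $f(x)>\max I$ gives (i).

If (ii) fails, there are $\lambda^m\in f^{-1}(I)$ such that $p^m=Df(\lambda^m)/T(\lambda^m)$ satisfies $\sum_{\lambda_i^m>m}p_i^m\lambda_i^m>\eta$. By (i) we may assume
$$p^m\to p,\quad p^m\cdot\lambda^m\to a<\infty,\quad 1/T(\lambda^m)\to\mu<\infty,\quad f(\lambda^m)\to c,\quad\lambda_i^m\to\ell_i\in[0,\infty].$$
Since $p_i^m\lambda^m_i$ is bounded, $p_i=0$ whenever $\ell_i=\infty$. Dividing (2.1) by $T$ and passing to the limit gives
$$\mu\,(f(x)-c)\le p\cdot x-a\qquad\text{for all }x\in\Lambda.$$
Now put $x=\lambda^m$ in this limiting inequality and let $m\to\infty$. We get $a\le\sum_{\ell_i<\infty}p_i\ell_i$. Hence
$$\sum_{\ell_i=\infty}p_i^m\lambda_i^m\longrightarrow a-\sum_{\ell_i<\infty}p_i\ell_i\le0,$$
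a contradiction. ∎

## 3. Curvature estimates

In this section $\Sigma$ is an LSC solution of $f(\Sigma)=\psi$ lying in a fixed compact region of an arbitrary Riemannian manifold. Along $\Sigma$, the function $\psi$ takes values in a compact interval $I$ of admissible numbers. Constants depend only on $f$, $I$, the ambient geometry, the derivatives of $\psi$, and the data in the stated hypotheses.

Let $F$ be the concave function of positive definite matrices defined by $f$, and put $L=F^{ij}\nabla_i\nabla_j$. We compute in frames diagonalising $h$, so that $F^{ij}=f_i\delta_{ij}$. For an ambient function $\phi$,
$$L\phi=F^{ij}\bar\nabla^2_{ij}\phi-\sigma\langle\bar\nabla\phi,\nu\rangle.\tag{3.1}$$

**Proposition 3.1.** *Under (C), $\sup_\Sigma|h|\le C(1+\sup_{\partial\Sigma}|h|)$.*

*Proof.* Choose $\Phi$ with $\bar\nabla^2\Phi\ge g$ in the first case of (C), and $\Phi=0$ in the second. Let $\kappa_1$ be the largest principal curvature. It suffices to bound $\kappa_1$ at an interior maximum of $\log\kappa_1+\beta\Phi$, where $\beta$ is fixed below. We may assume $\kappa_1\ge1$ there. Extend $e_1$ by radial parallel transport. At the maximum,
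$$\frac{\nabla_ih_{11}}{\kappa_1}=-\beta\nabla_i\Phi,\qquad 0\ge\sum f_i\frac{\nabla_i\nabla_ih_{11}}{\kappa_1}-\sum f_i\Big(\frac{\nabla_ih_{11}}{\kappa_1}\Big)^2+\beta L\Phi .$$
The Gauss, Codazzi and Ricci identities give
$$\nabla_1h_{1i}=\nabla_ih_{11}+O(1),\qquad\nabla_i\nabla_ih_{11}=\nabla_1\nabla_1h_{ii}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(\kappa_1).$$
Differentiate the equation twice. As in [SUW], concavity gives $f_i\ge f_1$, and the formula for the second derivative of $F$ gives
$$\sum f_i\nabla_1\nabla_1h_{ii}\ge\frac2{\kappa_1}\sum(f_i-f_1)(\nabla_1h_{1i})^2-C\kappa_1 .$$
We have $2(\nabla_1h_{1i})^2\ge(\nabla_ih_{11})^2-C$ and $T\ge c$. Combining these facts,
$$0\ge\kappa_1\sigma-Q-C_0T-\beta^2f_1|\nabla\Phi|^2+\beta L\Phi,$$
with $C_0$ independent of $\beta$. Take $\beta=C_0+1$.

In the first case of (C), use $L\Phi\ge T-C\sigma$ and $f_1\le\sigma$. In the second, use $T\le C\sigma$. In both cases
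$$0\ge\kappa_1\sigma-Q+T-C_1\sigma.\tag{3.2}$$
Since $Q\le\kappa_1\sigma$, this forces $T\le C_1\sigma$. Lemma 2.1(ii) with $\eta=1/(2C_1)$ then gives
$$Q\le R\sigma+\kappa_1\eta T\le(R+\kappa_1/2)\sigma.$$
Substituting in (3.2) yields $\kappa_1\le2(R+C_1)$. ∎

Now let $\hat\Sigma$ be an LSC hypersurface, belonging to a smoothly compact family, with $f(\hat\Sigma)\ge\psi$ and $\partial\hat\Sigma=\partial\Sigma=:\Gamma$. Consider the following hypothesis, in which all sizes and bounds are uniform.

**(B)** Each $p\in\partial S$ is the centre of coordinates $(x,y)\in\mathbb R^n\times\mathbb R$ in which the metric, its inverse and its derivatives are bounded. Near $p$, $\hat\Sigma$ is $\{y=0,\ x_n\ge0\}$. A neighbourhood of $p$ in $\Sigma$ is a graph $y=v(x)$ over $\{|x|\le r,\ x_n\ge0\}$, with
$$v\le0,\qquad v|_{x_n=0}=0,\qquad|Dv|\le C_0.$$
Both normals have positive product with $\partial_y$.

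**Proposition 3.2.** *Under (B), $\sup_{\partial\Sigma}|h|\le C$.*

*Proof.* **Step 1: the operator.** For an ambient vector field $X$ bounded in $C^2$, the Codazzi equation, the differentiated equation and Lemma 2.1(i) give
$$|\nabla_i\langle\nu,X\rangle|\le C(1+\kappa_i),\qquad L\langle\nu,X\rangle=-Q\langle\nu,X\rangle+O(T).$$
Put $\tau=\langle\nu,\partial_y\rangle\ge c$ and $\mathcal L=L+2F^{ij}(\nabla_i\log\tau)\nabla_j$. Since $v_k=-\langle\nu,\partial_k\rangle/\tau$, the terms in $Q$ cancel and
$$|\mathcal Lv_k|\le CT.$$
Also $|\mathcal L\chi|\le CT$ for every ambient function $\chi$ bounded in $C^2$.

**Step 2: a barrier.** Let $d$ be the signed distance to $\{y=0\}$, so that $d\le0$ on the graph. In the manner of Guan [G], set
$$\phi=d+N_0d^2+x_n^2-tx_n,\qquad 2N_0>|\hat h|+1 .$$
For $t=0$, the Hessian of $\phi$ at $p$ is $(\hat h\oplus2N_0)+2\,dx_n\otimes dx_n$.

By eigenvalue interlacing, the restriction of $\hat h\oplus2N_0$ to any hyperplane has $F\ge F(\hat h)$. Comparing traces shows that equality holds only for the hyperplane $T_p\hat\Sigma$, and on this hyperplane $dx_n\ne0$. By compactness, the restriction of $\bar\nabla^2\phi(p)$ to every hyperplane therefore has $F\ge\psi(p)+c$.

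Choose $\varepsilon>0$, then $t>0$, then $r\le t$, small and uniform. On the graph we then have
$$\phi\le0,\qquad F\big((\bar\nabla^2\phi-\varepsilon g)|_{T\Sigma}\big)\ge\psi=F(h).$$
By concavity, $F^{ij}\bar\nabla^2_{ij}\phi\ge\varepsilon T+\sigma$. Since $|\bar\nabla\phi|\le1+Ct$ and $\sigma\le CT$, formula (3.1) gives $L\phi\ge\varepsilon T/2$ for small $t$.

Lemma 2.1(ii) controls the drift term. Taking $\eta$ small and then $N$ large,
$$|\mathcal L\phi-L\phi|\le C\sum f_i(1+\kappa_i)|\nabla_i\phi|\le C\eta T+C(1+R)\sum f_i|\nabla_i\phi|\le\frac\varepsilon4T+N\sum f_i(\nabla_i\phi)^2 .$$
Therefore $\mathcal Le^{N\phi}\ge cT$.

Let $w=\pm v_k+\chi(x)$ with $\chi$ bounded in $C^2$. We claim that
$$w\ge0\text{ on }\{x_n=0\}\ \text{ and }\ w(0)=0\quad\Longrightarrow\quad\partial_nw(0)\ge-C.\tag{3.3}$$
Indeed, for $C_2\gg C_1\gg1$, the function $w+C_1|x|^2+C_2(1-e^{N\phi})$ is an $\mathcal L$-supersolution that is nonnegative on the boundary of the half ball. It is therefore nonnegative, and it vanishes at $0$. The same argument works on any smaller half ball of uniform radius.

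Applying (3.3) to $\pm v_k$ for $k<n$ bounds the mixed components of $h$ on $\Gamma$. The tangential part $B=h|_{T\Gamma}$ is bounded by the geometry of $\Gamma$.

**Step 3: a uniform gap.** We adapt the minimisation argument of Trudinger [T]. For a symmetric $(n-1)\times(n-1)$ matrix $B$ and $c<\sup f$, put
$$G(B,c)=\sup\{s:\ B-s\,\mathrm{Id}>0\ \text{ and }\ F((B-s\,\mathrm{Id})\oplus R)>c\ \text{ for some }R>0\}.$$
This function is finite and concave, hence locally Lipschitz. It is nondecreasing in $B$ and nonincreasing in $c$. By interlacing,
$$G(A|_{\mathbb R^{n-1}},F(A))>0\quad\text{for every positive definite }A.\tag{3.4}$$
In particular $G(\hat h|_{T\Gamma},\psi)\ge2\delta$ for a uniform $\delta>0$.

We claim that $m=G(h|_{T\Gamma},\psi)$ has a uniform positive lower bound on $\partial S$. Let $p$ minimise $m$. We may assume $m(p)\le\delta$. Use the coordinates (B) at $p$, write $x=(x',x_n)$, and fix a smooth orthonormal frame of $T\Gamma$.

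Let $(\Pi,\mu)$ be a supergradient of $G$ at $(B(0),\psi(0))$. It is bounded, and $\Pi\ge0$. By minimality, along $\Gamma$,
$$\Pi\cdot B(x')\ge a(x'):=\Pi\cdot B(0)-\mu(\psi(x')-\psi(0)),\qquad a(0)\ge0 .$$
We can write $B=\mathcal B(x',v_n)/\omega(x',v_n)$. Here $\mathcal B(x',\xi)$ is the second fundamental form of $\Gamma$ paired with the conormal $dy-\xi\,dx_n$, and is affine in $\xi$. The norm $\omega(x',\xi)=|dy-\xi\,dx_n|$ is convex in $\xi$. Put
$$\gamma(x',\xi)=\Pi\cdot\mathcal B(x',\xi)-a(x')\,\omega(x',\xi),\qquad\xi_0=v_n(0)\in[-C_0,0].$$
Then $\gamma(x',v_n(x',0))\ge0$ and $\gamma(0,\xi_0)=0$. The function $\gamma(0,\cdot)$ is concave, and the supergradient inequality gives
$$\gamma(0,0)=\omega(0,0)\,\Pi\cdot(\hat h|_{T\Gamma}-B(0))\ge\omega(0,0)\,\delta .$$
Hence $\partial_\xi\gamma(0,\xi)\ge c$ for all $\xi\le\xi_0$. So for some uniform $r'>0$ we have $\partial_\xi\gamma\ge c/2$ whenever $|x'|\le r'$ and $-C_0-1\le\xi\le\xi_0+r'$.

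The implicit function theorem gives $\bar\xi(x')$ on a uniform ball, bounded in $C^2$, with $\gamma(x',\bar\xi)=0$ and $\bar\xi(0)=\xi_0$. By the monotonicity just shown, $v_n(x',0)\ge\bar\xi(x')$. Now (3.3) gives $v_{nn}(0)\ge-C$.

Since $h(\partial_n+v_n\partial_y,\partial_n+v_n\partial_y)=-(v_{nn}+O(1))/\omega$ and $h>0$, we obtain $|h(p)|\le C$. By admissibility, $h(p)$ lies in a compact set of positive definite matrices. So (3.4) gives $m(p)\ge c$, proving the claim.

**Step 4: conclusion.** Suppose the double normal component of $h$ tends to infinity along a sequence of solutions and boundary points. We may assume $B\to B_\infty$ and $\psi\to c_\infty$. Step 3 gives $G(B_\infty,c_\infty)>0$. So $B_\infty>0$ and $F(B_\infty\oplus R)>c_\infty$ for some $R$.

The mixed components are bounded. Hence $n-1$ eigenvalues of $h$ tend to those of $B_\infty$, and the last tends to infinity [CNS, Lemma 1.2]. Thus $\liminf F(h)>c_\infty$, contradicting the equation. ∎

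**Corollary 3.3.** *Under (C) and (B), $\kappa$ stays in a compact subset of $\Lambda$, and all derivatives of $h$ are uniformly bounded up to the boundary.*

*Proof.* The first statement follows from Propositions 3.1 and 3.2 and admissibility. Local graph functions thus have bounded $C^2$ norm and solve a uniformly elliptic equation that is concave in $-D^2v$. Apply the Evans–Krylov estimate, its boundary version, and Schauder theory [K], [GT, Chapters 6 and 17]. ∎

## 4. Continuation and the Dirichlet problem

Let $\gamma_t:\partial S\to M$ and $\psi_t$, for $t\in[0,1]$, be smooth families of immersions and functions. Let $\mathcal S$ be the space of pairs $(t,\Sigma)$ where $\Sigma$ is an LSC immersion of $S$ with boundary values $\gamma_t$ and $f(\Sigma)=\psi_t$. Immersions are taken modulo diffeomorphisms fixing $\partial S$ pointwise, with the smooth topology.

The next lemma is a version of the Smale–White degree argument [W], which is also used in [S3].

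**Lemma 4.1.** *Let $Z\subset\mathcal S$ be compact and open. Suppose $Z\cap\{t=1\}$ is a single point, at which the linearised Dirichlet problem is invertible. Then $Z\cap\{t=0\}\ne\emptyset$.*

*Proof.* At a solution, the linearisation of $f(\Sigma)-\psi_t$ under normal variations is $\mathcal D=-L+c(x)$. With zero boundary values, its cokernel is the finite-dimensional space of $w$ with $\mathcal D^*w=0$ and $w|_{\partial S}=0$. For such $w$ and any smooth $g$, Green's formula gives
$$\int_Sw\,\mathcal Dg=\pm\int_{\partial S}F^{nn}g\,\partial_nw .$$
If $w\not\equiv0$, then $\partial_nw\not\equiv0$ by unique continuation [A]. So $\mathcal D$ becomes surjective once a suitable finite-dimensional space of boundary values is allowed.

By compactness of $Z$, there are vector fields $V_1,\dots,V_m$ along $(t,x)\mapsto\gamma_t(x)$ whose normal components span such a space at every point of $Z$. Put $\gamma_{t,a}=\exp_{\gamma_t}(\sum a_lV_l)$, and let $\tilde{\mathcal S}$ be the solution space with parameters $(t,a)$.

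Near a point of $Z$, extend the given immersion to a smooth family of immersions with boundary values $\gamma_{t,a}$. Nearby elements of $\tilde{\mathcal S}$ are normal graphs over this family, with zero boundary values. Distinct small graphs are inequivalent, by uniqueness of lifts to the normal tube. The space $\tilde{\mathcal S}$ is Hausdorff, because diffeomorphisms relating two convergent sequences of immersions are isometries of the induced metrics, and so subconverge.

Apply the implicit function theorem in $C^{2,\alpha}$ and elliptic regularity. A neighbourhood of $Z$ in $\tilde{\mathcal S}$ is then a topological $(m+1)$-manifold with boundary $\{t=0,1\}$, and $(t,a)$ is smooth in each graph chart.

Choose an open set $\mathcal U\supset Z$ whose closure is compact, is covered by finitely many charts, and meets $\{a=0\}$ exactly in $Z$. Suppose $Z$ misses $\{t=0\}$. Then for small $a$ the slice $\mathcal U_a$ is compact, misses $\{t=0\}$, and has exactly one point with $t=1$. Near that point $(t,a)$ are coordinates.

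By Sard's theorem we may choose $a$ to be a regular value in every chart. Then $\mathcal U_a$ is a compact 1-manifold with exactly one boundary point, which is impossible. ∎

The proof uses the equation only near $Z$. So $\psi_t$ may also be defined on an immersed tube to which the hypersurfaces near $Z$ lift continuously.

**Proof of Theorem 2.** We work in a slight enlargement of $W$. We may assume that neither $H$ nor $\hat\Sigma$ is an LSC solution.

*The homotopy.* Through each point $(x,s)$ passes the graph of $\hat v+\text{const}$. Let $b(x,s)$ be its $f$-curvature at that point, whenever it is LSC there. These graphs have bounded curvature. So there is $m<\sup f$ exceeding the suprema of $b$ and $\psi$ on $W$.

Let $\beta$ be a smooth nondecreasing function, equal to the identity on $(-\infty,m]$, with $\sup\beta<\sup f$. Put
$$\psi_1=\beta\big(f(\hat\Sigma)(x)+N(\hat v(x)-s)\big),\qquad\psi_t=(1-t)\psi+t\psi_1 .$$
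For large $N$:

- $\psi_1\ge\psi$ on $W$;
- $\psi_1>b$ on $W\setminus\hat\Sigma$, wherever $b$ is defined;
- $\psi_1=b$ and $\partial_s(b-\psi_1)>0$ on $\hat\Sigma$.

Let $Z$ be the set of $(t,v)$ with $0\le v\le\hat v$ whose graph is LSC and solves $f=\psi_t$.

*The endpoint $t=1$.* Suppose $\hat v-v$ has a positive maximum. At that point a translate of $\hat\Sigma$ touches $\Sigma$ from the inner side. The translate is therefore LSC there, and $b\ge\psi_1$. This is impossible, so $v=\hat v$. The linearised problem at $\hat v$ is invertible by the maximum principle, since $\partial_s(b-\psi_1)>0$.

*Compactness.* Put $\tau=\langle\nu,\partial_s\rangle$ and $e=\partial_s-\tau\nu$. Since $\bar\nabla^2s(\partial_s,\cdot)=0$,
$$e(\tau)=h(e,e)-\tau\,\bar\nabla^2s(\nu,\nu)\ge-C\tau(1-\tau^2),\qquad e(s)=1-\tau^2.$$
So $\tau=1$ at any interior minimum of $\log\tau+(C+1)s$. On $\partial H$ we have $|Dv|\le|D\hat v|$. Thus $|Dv|\le C$ everywhere, and (B) holds with $y=s-\hat v(x)$. Corollary 3.3 shows that $Z$ is compact.

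*Openness.* Wherever $\Sigma$ is tangent to $H$, the hypersurface $H$ is LSC. So the strong maximum principle and Hopf's lemma apply near such a point. Moreover $v\equiv0$ would give $\psi\ge f(H)=\psi_t\ge\psi$, which was excluded. Hence $v>0$ in the interior, with nonzero normal derivative on $\partial H$.

For $t<1$ the same holds for $\hat v-v$, since $f(\hat\Sigma)-\psi_t$ is nonnegative and not identically zero. So both inequalities $0\le v\le\hat v$ persist for nearby solutions.

For $t$ near $1$, we have $b>\psi_t$ just above $\hat\Sigma$. So for solutions near $\hat v$ the function $v-\hat v$ has no positive maximum. Thus $Z$ is open, and Lemma 4.1 applies. ∎

## 5. Immersed hypersurfaces near their boundary

Let $\hat\Sigma$ be LSC. Attach an open collar to $S$ to form $S^+$, and extend $\hat\imath$ to an LSC immersion $\hat\Sigma^+$ of the compact closure of $S^+$. Put $S^c=S^+\setminus\operatorname{int}S$. Convergence of barriers always means smooth convergence of these extensions.

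Let $\Sigma$ be LSC with $i=\hat\imath$ on $\partial S$, and let $e,\hat e$ be the inward unit conormals. Call $\Sigma$ *compatible* with $\hat\Sigma$ if along $\partial S$
$$e=\cos\alpha\,\hat e-\sin\alpha\,\hat\nu,\qquad\nu=\sin\alpha\,\hat e+\cos\alpha\,\hat\nu,\qquad0\le\alpha<\pi.$$
The second fundamental form of $\Gamma$ is positive in direction $\nu$ and uniformly negative in direction $-\hat\nu$. So in fact $\alpha\le\pi-c$. Let $\Sigma^+$ be the creased hypersurface given by $i$ on $S$ and by $\hat\imath$ on $S^c$.

The next lemma uses the collar and moving-plane idea of [TW].

**Lemma 5.1.** *Let $\hat\Sigma$ range over a compact family, and let $p\in\partial S$. There are uniformly controlled coordinates about $\hat\imath(p)$ with the following property. For every compatible $\Sigma$ with $\alpha>0$, a neighbourhood of $p$ in $\Sigma^+$ is a uniformly Lipschitz graph over a disc of uniform radius, with upward normals. The sheet of $\hat\Sigma^+$ through $p$ is also such a graph.*

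*Proof.* **Rescaling.** Take normal coordinates at $\hat\imath(p)$. After a linear change, the sheet of $\hat\Sigma^+$ is $y=-|x|^2+O(|x|^3)$, and its collar part is $x_n\le O(|x|^2)$. Rescale by $(x,y)\mapsto(x/\rho,y/\rho^2)$, and then apply the affine map $(x,y)\mapsto(x+2e_n,\,y-4x_n-4)$.

Below, $o(1)$ refers to $\rho\to0$, uniformly in all data. On the coordinate ball $B_{20}$ the sheet converges smoothly to $y=-|x|^2$. Its collar part converges to the portion $x_n\le2$, and $p$ is at $(2e_n,-4)$.

The Christoffel symbols were $O(\rho)$, and the rescaling multiplies them by factors at most $1$. So every LSC hypersurface has Euclidean principal curvatures at least $-o(1)$ in $B_{20}$.

**Reduction to Euclidean convexity.** In the normal tube of $\Gamma$, $\Sigma^+$ is the zero set of $\max(\rho_1,\rho_2)$, where $\rho_1,\rho_2$ are strictly convex defining functions for the two smooth pieces. Replace the maximum by a regularised maximum. Since $0<\alpha<\pi$, this gives a smooth LSC immersion of $S^+$. It is arbitrarily $C^0$-close to $\Sigma^+$, and equals $\Sigma^+$ outside an arbitrarily small neighbourhood of $\partial S$.

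Let $V$ be the component containing $p$ of the preimage of $B_{20}$. For small $\rho$ no path in $V$ crosses the collar, so $V$ is relatively compact in $S^+$.

Regard $B_{40}$ as the Klein model of hyperbolic space. On $B_{20}$ the Euclidean and hyperbolic second fundamental forms differ by a bounded positive factor. Push $V$ along its hyperbolic normals by a suitable distance $\varepsilon=o(1)$. Its hyperbolic principal curvatures become
$$\frac{\kappa+\tanh\varepsilon}{1+\kappa\tanh\varepsilon}>0.$$
We obtain a Euclidean LSC immersion of $V$, whose points and Euclidean normals have moved by $o(1)$.

**Moving planes.** For this immersion and $2\le t\le9$, let $D_t\subset V$ be the component of $\{y>-t\}$ containing the collar point over $x=0$. The set $D_2$ is a cap in the collar and is relatively compact in $V$.

Suppose $D_t$ is relatively compact in $V$. The projective map $(x,y)\mapsto(x,1)/(y+t)$ sends it to a properly immersed, hence complete, connected LSC hypersurface without boundary in $\mathbb R^{n+1}$. Since $n\ge2$, such a hypersurface bounds a convex set [vH]. Thus $D_t$ lies on the inner side of each of its tangent planes. The tangent planes at the collar points with $|x|=1$ give $y\le1-2|x|+o(1)$. So $D_t$ is mapped into $B_{11}$, and lies in a compact subset of $V$ independent of $t$.

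Since $D_t=\bigcup_{t'<t}D_{t'}$, relative compactness passes to increasing limits of $t$.

It also persists when $t$ increases slightly. At a point of $\partial D_t$, either $dy\ne0$ or $y$ has a nondegenerate minimum. In both cases $\{y>-t\}$ is connected near that point, and is dense in $\{y\ge-t\}$ there. So $\overline{D_t}$ is open in $\{y\ge-t\}$. It therefore has a compact neighbourhood on whose boundary $y<-t$, and this neighbourhood contains $D_{t'}$ for $t'$ slightly larger than $t$.

We conclude that $D_9$ lies on the inner side of each of its tangent planes.

**Conclusion.** The convex hull of $D_2$ contains a ball of radius $\frac12-o(1)$ about $p_0=(0,-\frac12)$. Let $V'$ be the component containing $p$ of the preimage of $B_{1/4}(p)$ in $\Sigma^+$. Its points belong to $D_9$. Hence the Euclidean unit normal $\mathbf n$ at $q\in V'$ satisfies $\mathbf n\cdot(q-p_0)\ge\frac12-o(1)$.

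Fix $\rho$ small and let the rounding of the crease tend to zero. We get
$$\mathbf n\cdot(p-p_0)\ge\tfrac18\quad\text{on }V',$$
including both one-sided normals along the crease. Projection along $p-p_0$ is therefore a local homeomorphism on $V'$ with uniformly Lipschitz local inverses. Since $V'$ is properly mapped into $B_{1/4}(p)$, lifting radial segments gives the required graph. The inequality holds in particular for the normal of $\hat\Sigma$ at $p$, which gives the last statement. ∎

## 6. Hypersurfaces inside a barrier

From now on $M$ is complete and nonpositively curved. If $M$ is not simply connected, each convex body below is taken in the universal cover, together with its normal rays and the nearby sheets.

We use two standard facts about Hadamard manifolds. Nearest-point projection onto a closed convex set is 1-Lipschitz [BH, II.2]. A closed, connected, locally convex set is convex [BW].

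Let $\Sigma$ be compatible with $\hat\Sigma$. A *convex chart* $(U,K)$ is an open set $U\subset S^+$ that $\Sigma^+$ maps homeomorphically onto an open part of the boundary of a compact convex body $K$, with outward normals.

Such charts exist near every point. Locally $\Sigma^+$ is a graph $y=v(x)$, where at the crease we take $\partial_y$ along $\nu+\hat\nu$. The kink of $v$ is concave, so $e^{N(y-v(x))}$ is convex on a small ball for large $N$. This construction is uniform under smooth convergence of $\Sigma$ and $\hat\Sigma$.

Following [L] and [S2], we use the *end* of $\Sigma^+$. Let $\mathcal N$ be the topological $n$-manifold of pairs $(z,\xi)$, where $z\in S^+$ and $\xi$ is an outer unit normal to a convex chart at $z$. Put
$$\mathcal E=\mathcal N\times(0,\infty),\qquad E(z,\xi,s)=\exp(s\xi).$$
Over a convex chart, $E$ is an open embedding whose inverse is given by nearest-point projection. Give $\mathcal E$ the pulled-back metric.

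The coordinate $s$ is locally the distance to a convex set. So it is convex and locally $C^{1,1}$, with $|\nabla s|=1$, and its gradient lines are the normal rays. The *foot map* $(z,\xi,s)\mapsto z$ does not increase lengths.

Let $P_\lambda$ be the parallel hypersurface $j_\lambda(q)=\exp(\lambda\hat\nu(q))$, $q\in S^+$. It is LSC for all $\lambda\ge0$. Write $\nu_\lambda$ for its normal.

**Definition 6.1.** We say that $\Sigma$ *lies inside* $\hat\Sigma$, and write $\Sigma\preceq\hat\Sigma$, if $\Sigma$ is compatible with $\hat\Sigma$ and $j_1$ has a continuous lift $J=(\pi,\xi,u):S^+\to\mathcal E$ such that
$$J(q)=(q,\hat\nu(q),1)\ \text{ on }S^c,\qquad u\ge1,\qquad\langle\nabla s,\nu_1\rangle\ge0 .$$

This is the immersed form of inclusion of convex bodies: the unit parallel of $\hat\Sigma$ surrounds $\Sigma^+$ at distance at least $1$.

For any lift $J$ and any convex chart with $\pi(q)\in U$, we have $\operatorname{dist}(j_1(q),K)=u(q)$. Hence
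$$j_\lambda(q)\notin K\qquad\text{for }1-u(q)<\lambda\le1.\tag{6.1}$$

**Lemma 6.2.** *If $\Sigma\preceq\hat\Sigma$, then $J$ extends to a continuous family of lifts $J_\lambda$ of $j_\lambda$, for $0<\lambda\le1$. Each satisfies $\langle\nabla s,\nu_\lambda\rangle>0$, and each projects to a homeomorphism $S^+\to\mathcal N$. In particular $\pi(S)=S$.*

*Proof.* Consider first any lift of $j_\lambda$ that equals $(q,\hat\nu(q),\lambda)$ on $S^c$ and has $\tau=\langle\nabla s,\nu_\lambda\rangle\ge0$.

Suppose $\tau(q)=0$, so that $X=\nabla s$ is tangent to $P_\lambda$ at $q$. A curve in $P_\lambda$ with initial velocity $-X$ is $O(t^2)$-close to the normal ray traversed backwards. Along the ray $\nabla s$ is parallel, and $\nabla s$ is Lipschitz. So along the curve $\tau=-t\,h_{P_\lambda}(X,X)+O(t^2)<0$, a contradiction. Thus $\tau>0$.

The projection $S^+\to\mathcal N$ is therefore locally injective, and hence a local homeomorphism. It is standard outside the compact set $S$, so it is proper, and hence a covering. Points far out in the collar have one preimage. So it is a homeomorphism, and the feet of the points of $S$ fill exactly $S$.

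Now lift the homotopy $j_\lambda$, with $\lambda$ decreasing from $1$. Since $u\ge1$ and $|\nabla s|=1$, we have $s\circ J_\lambda\ge\lambda$. So while $\tau>0$ and $\lambda\ge\lambda_0>0$, the set $J_\lambda(S)$ stays in a compact subset of $\mathcal E$. The lift therefore extends to the limiting value of $\lambda$. There $\tau\ge0$, hence $\tau>0$, and the lift continues further. ∎

The next lemma replaces the genericity assumption of [S3].

**Lemma 6.3.** *Let $\hat\Sigma_k\to\hat\Sigma$, let $\Sigma_k\preceq\hat\Sigma_k$, and let $p_k\in\partial S$. Let $(U_k,K_k)$ be convex charts of $\Sigma_k^+$ with $\operatorname{diam}K_k$ bounded. Suppose that, for a fixed $r>0$, $U_k$ contains the intrinsic $r$-ball about $p_k$ and $K_k$ contains a ball of radius $r$. Suppose $q_k\in S$ satisfies*
$$u_k(q_k)=1,\qquad\operatorname{dist}_{\Sigma_k^+}(\pi_k(q_k),p_k)\to0.$$
*Then $\operatorname{dist}_{\hat\Sigma}(q_k,p_k)\to0$.*

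*Proof.* Otherwise we may assume $p_k\to p$, $q_k\to q\ne p$ and $K_k\to K$.

Since $u_k$ is minimal at $q_k$, the normal ray through $J_k(q_k)$ is orthogonal to the unit parallel of $\hat\Sigma_k$. So $\xi_k(q_k)=\hat\nu_k(q_k)$, and all the points $J_{k,\lambda}(q_k)$ have foot $\pi_k(q_k)$. In the limit $\hat\imath(p)=\hat\imath(q)$, and both $\hat\nu(p)$ and $\hat\nu(q)$ are outer normals of $K$ at this point. They are not opposite, because $K$ has interior.

Let $\gamma$ be the normal ray of $K$ in the direction $\hat\nu(p)+\hat\nu(q)$. This direction has positive product with both normals. So for small $\lambda>0$, the ray crosses $P_\lambda$ transversally at points $j_\lambda(p')$ and $j_\lambda(q')$, with $p'$ near $p$ and $q'$ near $q$. Fix $\lambda$ so small that $p'\ne q'$ and both displacements along $P_\lambda$ are less than $r/2$.

The normal rays $\gamma_k$ of $K_k$ through $\gamma(1)$ converge to $\gamma$. So they pass through points $j_{k,\lambda}(p_k')$ and $j_{k,\lambda}(q_k')$ with $p_k'\to p'$ and $q_k'\to q'$. The foot map does not increase lengths, so the feet of $J_{k,\lambda}(p_k')$ and $J_{k,\lambda}(q_k')$ lie in $U_k$. Both points therefore project in $\mathcal N$ to the initial vector of $\gamma_k$. This contradicts the injectivity in Lemma 6.2. ∎

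Applying the lemma to constant sequences, we see that if $\Sigma\preceq\hat\Sigma$, then
$$u(q)=1\ \text{ and }\ \pi(q)\in S^c\quad\Longrightarrow\quad\pi(q)=q.\tag{6.2}$$

**Proposition 6.4 (compactness).** *Let $M$ and $\psi$ be as in Theorem 1. Let $\hat\Sigma_k\to\hat\Sigma$ with $f(\hat\Sigma_k)\ge\psi$. Let $\Sigma_k\preceq\hat\Sigma_k$ satisfy $f(\Sigma_k)=\psi$ and $\alpha_k>0$. Then, after reparametrisation, a subsequence converges smoothly to an LSC solution $\Sigma\preceq\hat\Sigma$.*

*Proof.* The map $\pi_k$ sends $S$, with the metric of the unit parallel of $\hat\Sigma_k$, onto $\Sigma_k$ without increasing lengths. So the $\Sigma_k$ have bounded diameter and area, and lie in a fixed compact set.

We verify (B) at $p\in\partial S$. Take the Lipschitz graph of Lemma 5.1. Intersect its subgraph with a small closed metric ball about $\hat\imath_k(p)$, and take the component containing that point. This set is locally convex, hence convex. It gives a convex chart with the uniform properties required in Lemma 6.3.

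For $q$ in a uniform neighbourhood of $p$, the foot $\pi_k(q)$ lies in this chart. So by (6.1) the graph lies below the sheet of $\hat\Sigma_k^+$ through $p$, over a uniform disc.

Apply Lemma 6.3 with $q_k\in\partial S$. It shows that, over a smaller uniform disc, the only points of $\partial S$ in the graph are those of the sheet of $\Gamma$ through $p$. The projection of this sheet divides the disc in two. Over one side the graph is the collar, and over the other it is part of $\Sigma_k$. Flattening $\hat\Sigma_k$ and $\Gamma$ gives (B).

Corollary 3.3 now bounds all derivatives of the second fundamental forms. We also have bounded diameter and uniform boundary charts. The Arzelà–Ascoli theorem for immersions gives a subsequence converging smoothly after reparametrisations fixing $\partial S$. The limit $\Sigma$ is an LSC solution. It is compatible with $\hat\Sigma$, because $\alpha_k\le\pi-c$.

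Finally, $\pi_k$ and $u_k$ are uniformly Lipschitz, and hence so is $\xi_k$. A subsequential limit is a lift satisfying Definition 6.1. ∎

**Lemma 6.5 (openness).** *Let $\hat\Sigma_k\to\hat\Sigma$ and $\Sigma_k\to\Sigma\preceq\hat\Sigma$ smoothly. Suppose each $\Sigma_k$ is compatible with $\hat\Sigma_k$ but does not lie inside it. Then, along a subsequence, there are $\lambda_k\to0^+$, points $q_k\to q$ in $S$ with $u(q)=1$, and interior points $z_k\to\pi(q)$, such that $\Sigma_k$ touches $P_{k,\lambda_k}$ from the inner side at $i_k(z_k)=j_{k,\lambda_k}(q_k)$. In particular,*
$$f(\Sigma_k)(z_k)\ge f(P_{k,\lambda_k})(q_k).$$

*Proof.* Cover $S$ by finitely many convex charts of $\Sigma^+$, and take converging convex charts of $\Sigma_k^+$. For $q\in S$, project $j_{k,1}(q)$ to its nearest point in a chart of $\Sigma_k^+$ containing $\pi(q)$ well in its interior. For large $k$ the result is independent of the chart, because the nearest point is characterised by the normality of the ray.

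This defines lifts $J_k\to J$ with the required values on $S^c$. By Lemma 6.2 and uniform convergence, $\langle\nabla s,\nu_1\rangle>0$ along $J_k$. So the condition that fails must be $u_k\ge1$.

Write $\min u_k=u_k(q_k)=1-\lambda_k$ and $z_k=\pi_k(q_k)$. Then $\lambda_k\to0^+$, and we may assume $q_k\to q$ with $u(q)=1$. The ray at $q_k$ is orthogonal to the unit parallel, so its foot is the point $j_{k,\lambda_k}(q_k)$.

Suppose $z_k\in S^c$ infinitely often. Then (6.2) gives $z_k\to q$, while $j_{k,0}(z_k)=j_{k,\lambda_k}(q_k)$. This contradicts the uniform local injectivity of $(q,\lambda)\mapsto j_{k,\lambda}(q)$. So $z_k\in\operatorname{int}S$. Since $u_k\ge1-\lambda_k$, formula (6.1) shows that $\Sigma_k$ lies on the inner side of $P_{k,\lambda_k}$ near $z_k$. ∎

## 7. Proof of Theorem 1

We deform the problem until every solution is a small graph over the barrier, and then deform the equation until the solution is unique.

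**Step 1: reduction to a strict barrier.** Since $S$ is connected with nonempty boundary, it carries a smooth function $\chi$ without critical points. Move $\hat\Sigma$ inward by $\varepsilon w$, where $w=e^{N\chi}$. This changes $f(\hat\Sigma)-\psi$ by $\varepsilon(Lw+c(x)w)+O(\varepsilon^2)$, which is positive for large $N$ and small $\varepsilon$. So $\hat\Sigma$ is a smooth limit of strict barriers.

A solution lying inside a strict barrier has $\alpha>0$. Indeed, if $\alpha(p)=0$, then by (6.1) it is tangent to the barrier from the inner side at $p$. This gives $h\ge\hat h$ at $p$, and so $f(\Sigma)>\psi$ there.

By Proposition 6.4 it therefore suffices to treat the case $f(\hat\Sigma)>\psi$. Fix a compact connected domain $S'\subset S^+$, containing $S$ in its interior, on which this strict inequality holds.

**Step 2: a tube.** Immerse $\mathcal T=S^+\times(-\varepsilon_0,\varepsilon_0)$ in $M$ by $(q,\lambda)\mapsto j_\lambda(q)$. Put
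$$\psi^*(q,\lambda)=f(\hat\Sigma^+)(q)-N\lambda .$$
Choose $N$ large and then $\varepsilon_0$ small. Over $S'$, all the leaves $P_\lambda$ in $\mathcal T$ are then LSC, and
$$\partial_\lambda\big(f(P_\lambda)-\psi^*\big)\ge1,\qquad\psi<\psi^*,\qquad\sup\psi^*<\sup f.\tag{7.1}$$

**Step 3: making the domain thin.** Let $X\subset\operatorname{int}S'$ be a finite set that is $\delta$-dense in $S'$ for the metric of $P_1$. Since $n\ge2$, there is an isotopy $\varphi_t$ of $S^+$, supported in $\operatorname{int}S'$, with $\varphi_0=\mathrm{id}$ and $\varphi_1(S)\cap X=\emptyset$. Let $\hat\Sigma_t$ be the strict barrier $\hat\imath\circ\varphi_t$. When discussing $\hat\Sigma_1$, we reparametrise $\mathcal T$ by $\varphi_1$.

*Claim.* For small $\delta$, every $\Sigma\preceq\hat\Sigma_1$ is a graph $\lambda=v(q)$ over $S$ in $\mathcal T$, with $\|v\|_{C^1}\le C\sqrt\delta$. The constant $C$ is independent of $\delta$ and of the isotopy.

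Every point is within distance $\delta$ of $S^c$, so $1\le u\le1+\delta$. Since $s$ is convex, $u''\ge-C$ along geodesics of $P_1$. Following such a geodesic for time $\sqrt\delta$ gives $|\nabla u|\le C\sqrt\delta$. So the normal ray meets $P_1$ at an angle at most $C\sqrt\delta$ from $\nu_1$. Flowing back along the ray, $\xi(q)$ is within $C\sqrt\delta$ of $\hat\nu(q)$ in the unit tangent bundle.

The foot of this ray thus has a unique preimage in $\mathcal T$ near $(q,0)$, which depends continuously on $q$. By Lemma 6.2 the fibres of $\pi$ are points or arcs, so this preimage depends only on $\pi(q)$.

We obtain a lift of $\Sigma^+$ to $\mathcal T$ with almost vertical normals, equal to the zero section on $S^c$. Its projection to $S^+$ is a local homeomorphism, and is the identity on $S^c$. By the covering argument of Lemma 6.2, it is a homeomorphism. This proves the claim. Fix $\delta$ so small that the claim holds with $|v|\le\varepsilon_0/2$.

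**Step 4: the homotopy.** For $t\in[0,1]$ use the barrier $\hat\Sigma_t$ and $\psi_t=\psi$. For $t\in[1,2]$ put $\hat\Sigma_t=\hat\Sigma_1$ and
$$\psi_t=(2-t)\psi+(t-1)\psi^*\quad\text{on }\mathcal T,$$
which makes sense by the claim. Reparametrise $t$ near $1$ so that the family is smooth. Each $\psi_t$ is admissible and satisfies (C), and $\hat\Sigma_t$ is a strict barrier for $t<2$. Let
$$Z=\{(t,\Sigma):\ \Sigma\preceq\hat\Sigma_t,\ f(\Sigma)=\psi_t\}.$$

*The endpoint $t=2$.* By (7.1), $f(P_\lambda)-\psi^*$ has the sign of $\lambda$. Comparison with the leaves $P_\lambda$ excludes a positive maximum and a negative minimum of $v$. So $\Sigma=\hat\Sigma_1$, which is indeed a solution. By (7.1) and the maximum principle, its linearised Dirichlet problem is invertible.

*Compactness.* For $t<2$ we have $\alpha>0$, as in Step 1. So $Z$ is compact by Proposition 6.4. For $t\ge1$ its proof is unchanged, with the estimates of Section 3 applied in $\mathcal T$ to the compact family $\psi_t$.

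*Openness at $t<2$.* Since $\alpha>0$, nearby solutions are compatible with their barriers. Suppose a sequence of them, converging to a point of $Z$, does not lie in $Z$. Lemma 6.5 gives
$$\psi_{t_k}(q_k,\lambda_k)\ge f(P_{k,\lambda_k})(q_k),\qquad\lambda_k\to0^+.\tag{7.2}$$
Here the left side denotes the value at $j_{k,\lambda_k}(q_k)$. When $t_k\ge1$, the lift of $z_k$ to $\mathcal T$ is indeed $(q_k,\lambda_k)$, because the lift of $\pi(q)$ is $(q,0)$. In the limit, (7.2) contradicts the strictness of the barrier.

*Openness at $t=2$.* Nearby solutions are small graphs in $\mathcal T$. For $t$ near $2$, (7.1) gives $f(P_\lambda)>\psi_t$ for all $\lambda\in(0,\varepsilon_0)$. So these graphs have $v\le0$, and are compatible with $\hat\Sigma_1$. The same inequality rules out (7.2), so they lie in $Z$.

Lemma 4.1, on the interval $[0,2]$, now gives a point of $Z$ with $t=0$. This is the required hypersurface. ∎
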